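\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathbf{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tp}{top}

\title{On the Holonomic Equivalence of Rough and Smooth Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\itshape
Let $P\to M$ be a principal bundle whose structure group $G$ has a non-solvable Lie algebra. We prove that two curves of finite $p$-variation, $p<2$, have the same parallel transport for all smooth connections on $P$ exactly when the loop they form factors through a tree, or equivalently when a homotopy of zero area joins them. For $C^\infty$ curves the homotopy can be taken $C^\infty$. The condition on $G$ is necessary. This extends a theorem of Tlas on $C^1$ curves and semi-simple groups. The main step is valid for rough paths of every order and uses only constant connections with values in $2\times2$ matrices. For rough paths in $\R^d$ we show that holonomic and tree-like equivalence agree when $p<4$, and that for every $G$ they differ when $p$ is large.
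\end{abstract}

Consider a principal bundle $P\to M$ whose structure group $G$ is a real Lie group with Lie algebra $\g$. A smooth connection assigns to each sufficiently regular loop $\gamma:I=[0,1]\to M$ its holonomy, an automorphism of the fibre over the base point. To regard connections as representations of a group of loops, one has to know which loops they cannot tell apart.

\begin{definition}
Two curves with the same initial point and the same final point are holonomically equivalent if every smooth connection on $P$ has the same parallel transport along both.
\end{definition}

In other words, the loop $\gamma_1\cdot\overline\gamma_2$, which follows $\gamma_1$ and returns along $\gamma_2$, always has trivial holonomy. It matters that $G$ is fixed. By varying $G$ one recovers all the iterated integrals of a curve, which make up its signature. A single Lie algebra satisfies polynomial identities, and so detects only some combinations of them. The work closest to ours is the following.

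\begin{itemize}
\item[i-] Chen \cite{chen} proved that the signature determines a piecewise regular curve up to retracings.
\item[ii-] For a fixed group, holonomic equivalence was reduced to retracing by Ashtekar and Lewandowski \cite{al} for piecewise analytic loops and $SU(N)$. Spallanzani \cite{spa} did this for connected non-solvable groups and piecewise smoothly immersed loops (see \cite{abp} on the need for immersion).
\item[iii-] Caetano and Picken \cite{cp} showed that loops joined by a $C^\infty$ homotopy of rank at most one are holonomically equivalent.
\item[iv-] Hambly and Lyons \cite{hl} proved that a rectifiable path has trivial signature exactly when it is tree-like. Boedihardjo, Geng, Lyons and Yang \cite{bgly} extended this to rough paths. See also \cite{stt}, and \cite{levy} for the relation with homotopy. These results use the whole signature, as does the recent recovery of length in \cite{medwed}.
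\item[v-] Tlas \cite{tlas} treated $C^1$ loops and a fixed semi-simple group. He proved that trivial holonomy is equivalent to factorization through a tree, to the existence of a $C^1$ contraction of rank at most one, and to the reducibility of a transfinite word. Meneses \cite{meneses} suggested that non-solvability should suffice.
\item[vi-] Constant connections, or developments, have been used with a fixed group under regularity assumptions on the path \cite{hl,lx,bg}, and with unitary groups of unbounded size for general rough paths \cite{cl}.
\end{itemize}

Here we prove that if $\g$ is not solvable, $P$ is arbitrary and $\gamma$ is a loop of finite $p$-variation with $p<2$, then the following are equivalent (Theorem \ref{main}):
\begin{itemize}
\item[a-] Every smooth connection on $P$ has trivial holonomy around $\gamma$.
\item[b-] $\gamma$ factors through a tree.
\item[c-] $\gamma$ is contractible within its own image.
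\item[d-] $\gamma$ is contractible by a homotopy whose image has zero area.
\end{itemize}
For a $C^\infty$ loop they are also equivalent to:
\begin{itemize}
\item[e-] $\gamma$ is contractible by a $C^\infty$ homotopy of rank at most one.
\end{itemize}

We add some comments.
\begin{itemize}
\item The range $p<2$ is the one in which Young integration defines parallel transport from the curve alone. It contains all rectifiable curves and all H\"older curves of exponent greater than $1/2$. The hypothesis on $\g$ cannot be weakened when $\dim M\ge2$.
\item For a path in $\R^m$, constant connections suffice, and already a family with $2m$ parameters does (Theorem \ref{const}). Thus for $p<2$ one needs only $O(n^{2m-1})$ linear combinations of the $m^n$ iterated integrals of each degree $n$. This strengthens the uniqueness theorem of \cite{hl,bgly}.
\item Condition (e) gives the converse of [iii]. A smooth statement of this kind appears in a remark of \cite{meneses} as a consequence of \cite{tlas}. The homotopy built in \cite{tlas} is only $C^1$, however, and we know of no earlier proof.
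\item One might hope that a fixed non-solvable group determines every rough path up to tree-like equivalence. This is true for $p<4$ and false for large $p$, although the underlying curve is determined for all $p$ (Theorem \ref{rough}). We do not find the exact threshold: for $SU(2)$ it lies between $4$ and $8$ in dimension at least three.
\end{itemize}

Homotopies always fix endpoints, and area means two-dimensional Hausdorff measure.

\begin{definition}
A tree is a compact, connected, locally connected metric space which contains no simple closed curve. A loop $\gamma$ factors through a tree, or is tree-like, if $\gamma=f\circ\pi$, where $\pi$ is a loop in a tree $T$ and $f$ is continuous.
\end{definition}

We may take $\pi$ to be onto. Trees are contractible, and up to homeomorphism they are the compact $\R$-trees. Two points of a tree are joined by a unique arc, and any path between them visits the points of this arc in order. A locally injective path in a tree is injective.

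Our reference for rough paths is \cite[Chapters 8--10]{fv}. A weakly geometric $p$-rough path $\X$ in $\R^m$ is a continuous path of finite $p$-variation in the free nilpotent group of step $\lfloor p\rfloor$. Its projection $X$ to $\R^m$ is its trace, and for $p<2$ there is no other data. It is the uniform limit of the lifts of Lipschitz paths $X^n$, these lifts having bounded $p$-variation. Iterated integrals of smooth one-forms along $\X$, and the solution of $dU=U\,A(d\X)$, $U_0=1$, are the limits of those along $X^n$. We call $U_1$ the holonomy of $A$, whether or not $X$ is closed.

We begin with constant connections. For $\lambda,\mu\in\C^m$ put
\begin{equation}\label{conn}
A_{\lambda,\mu}=\begin{pmatrix}\lambda\cdot dx&\mu\cdot dx\\ \mu\cdot dx&-\lambda\cdot dx\end{pmatrix}.
\end{equation}

\begin{theorem}\label{const}
Let $\X$ be a weakly geometric $p$-rough path in $\R^m$, with $p\ge1$ arbitrary. Assume one of the following:
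\begin{itemize}
\item[a-] The $SL_2(\C)$-holonomy of $A_{\lambda,\mu}$ is trivial for all $\lambda,\mu\in\C^m$.
\item[b-] $\g$ is not solvable, and the holonomy of $\sum A_i\,dx^i$ is trivial for all $A_1,\dots,A_m\in\g$.
\end{itemize}
Then the trace $X$ is a tree-like loop.
\end{theorem}

As in \cite{bgly}, we form a quotient of $I$ and show that it contains no simple closed curve. Our tool is the classical tree of $SL_2$ over a valued field (see \cite{ms}), with valuations obtained from supports of distributions. Arguments of Paley--Wiener type have been applied to signatures before, for instance in \cite{lx,medwed}.

\begin{proof}
\textit{Step 1: (b) implies (a).}

Let $\bar\g$ be the complexification of the quotient of $\g$ by its radical. It is semi-simple and nonzero, so it contains a copy of $\mathfrak{sl}_2(\C)$. The holonomy of $\sum \ad A_i\,dx^i$, acting on $\bar\g$, is an entire function of $(A_i)\in\bar\g^m$. It is trivial at real points, hence everywhere. Taking the $A_i$ in $\mathfrak{sl}_2(\C)$, we see that the holonomy $U$ of $A_{\lambda,\mu}$ satisfies $\Ad U=1$. So $U=\pm1$, and $U=1$ by continuity in $(\lambda,\mu)$.

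\medskip
\textit{Step 2: $X$ factors through a loop in a locally connected continuum $T$, by a map $f:T\to\R^m$ with totally disconnected fibres.}

For $s\le t$ let $U_{s,t}(\lambda,\mu)$ be the holonomy of \eqref{conn} over $[s,t]$, and put $U_{t,s}=U_{s,t}^{-1}$. Then $U_{s,t}=U_{0,s}^{-1}U_{0,t}$ for all $s,t$. Write $h^*(\lambda,\mu)=h(-\lambda,\mu)$. Interchanging the two basis vectors changes the sign of $\lambda$ in \eqref{conn}, so
\begin{equation}\label{shape}
U_{s,t}=\begin{pmatrix}a&b\\ b^*&a^*\end{pmatrix},\qquad aa^*-bb^*=1 .
\end{equation}
At $\mu=0$ this matrix is $\operatorname{diag}(e^{\lambda\cdot y},e^{-\lambda\cdot y})$, where $y=X_t-X_s$.

We identify a compactly supported distribution on $\R^m$ with its Laplace transform, a function of $\lambda$. Then $e^{\lambda\cdot y}$ is the Dirac mass at $y$, products are convolutions, and $*$ reflects supports in the origin. For a formal series $h=\sum_\alpha h_\alpha\mu^\alpha$ with such coefficients, let $\rho_k(h)$ be the radius of the smallest closed ball about $0$ containing $\supp h_\alpha$ for all $|\alpha|=k$. For a matrix we take the maximum over the entries. Clearly
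\begin{equation}\label{rho}
\rho_k(hh')\le\max_{i+j=k}\big(\rho_i(h)+\rho_j(h')\big),
\end{equation}
so the series with $\rho_k=o(k)$ form a commutative ring $\mathcal R$. The lemma in the Appendix shows that the entries of $U_{s,t}$, expanded in $\mu$, belong to $\mathcal R$, and that $\rho_k(U_{s,t})\le(k+1)\diam X([s,t])$. Define
\[
D(s,t)=\sup_{k\ge0}\frac{\rho_k(U_{s,t})}{k+1}.
\]
Inversion only permutes the entries and changes signs, so $D$ is symmetric. By \eqref{rho} it is a pseudometric, and
\[
|X_t-X_s|\le D(s,t)\le\diam X([s,t]).
\]
Let $T$ be the associated metric space and $\pi:I\to T$ the projection. Then $\pi$ is continuous, so $T$ is a locally connected continuum, and $X=f\circ\pi$ with $f$ continuous. Hypothesis (a) gives $\pi(0)=\pi(1)$.

If $X_s=X_t$, then $\rho_0(U_{s,t})=0$, and we set
\[
\Delta(s,t)=\max_{k\ge1}\frac{\rho_k(U_{s,t})}{k}.
\]
The maximum exists because $\rho_k=o(k)$. We have $D\le\Delta\le2D$, and \eqref{rho} shows that $\Delta$ is an ultrametric on each fibre of $f$. Hence the fibres are totally disconnected.

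\medskip
\textit{Step 3: Each $\theta\in\R^m$ and $\delta>0$ define a continuous map of $T$ onto an $\R$-tree.}

For $0\ne h\in\mathcal R$ put
\[
v(h)=v_{\theta,\delta}(h)=\max\{\theta\cdot x-\delta|\alpha|\ :\ x\in\supp h_\alpha\},
\]
and put $v(0)=-\infty$. The maximum is attained for finitely many $\alpha$. Let $\tp(h)$ be the last of them in the lexicographic order. Clearly $v(h+h')\le\max(v(h),v(h'))$, with equality if $v(h)\neq v(h')$. We claim that
\begin{equation}\label{val}
v(hh')=v(h)+v(h'),\qquad \tp(hh')=\tp(h)+\tp(h').
\end{equation}
The Titchmarsh--Lions theorem \cite[Theorem 4.3.3]{hor} states that the convex hull of the support of a convolution of compactly supported distributions is the sum of the convex hulls of the supports. Hence $v(h_\alpha h'_\beta\mu^{\alpha+\beta})\le v(h)+v(h')$, with equality for $(\alpha,\beta)=(\tp h,\tp h')$. For any other pair with $\alpha+\beta\ge\tp h+\tp h'$, either $\alpha>\tp h$ or $\beta>\tp h'$, and the inequality is strict. This proves \eqref{val}.

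For a matrix $U$ let $\|U\|_{\theta,\delta}$ be the largest value of $v$ on its entries, and set $d(s,t)=d_{\theta,\delta}(s,t)=\|U_{s,t}\|_{\theta,\delta}$. This is symmetric, vanishes for $s=t$, and satisfies
\begin{equation}\label{lower}
d(s,t)\ge|\theta\cdot(X_t-X_s)| .
\end{equation}
Up to sign, the entries of $U_{0,s}^{-1}U_{0,t}$ are the four determinants $[u,u']$ formed from a column $u$ of $U_{0,s}$ and a column $u'$ of $U_{0,t}$. The Pl\"ucker relation
\[
[u_1,u_2][u_3,u_4]=[u_1,u_3][u_2,u_4]-[u_1,u_4][u_2,u_3],
\]
together with \eqref{val}, therefore gives
\[
d(t_1,t_2)+d(t_3,t_4)\le\max\{d(t_1,t_3)+d(t_2,t_4),\ d(t_1,t_4)+d(t_2,t_3)\}.
\]
Taking $t_3=t_4$ shows that $d$ is a pseudometric. Moreover $d\le|\theta|D$ whenever $|\theta|D\le\delta$, so $d$ descends to a continuous pseudometric on $T$. The associated metric space $T_{\theta,\delta}$ is connected and satisfies the four-point inequality above. Such a space is an $\R$-tree \cite[Chapter 3]{evans}.

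\medskip
Fix a unit vector $\xi\in\R^m$. Call a pair $(s,t)$ \emph{flat} if all the coefficients of $U_{s,t}$ are supported in $\xi^\perp$.

\medskip
\textit{Step 4: Suppose that $(s,t)$ and $(s',t')$ are flat, that $D(s,s')\le\eta$ and $D(t,t')\le\eta$, and that $\xi\cdot X_s\ne\xi\cdot X_{s'}$. Then $|X_t-X_s|\le3\eta$. If $X_t=X_s$, then also $D(s,t)\le10\eta$.}

Put $r=U_{s,t}$, $r'=U_{s',t'}$, $u=U_{s',s}$ and $w=U_{t',t}$, so that $ur=r'w$. Denote the corresponding increments of $X$ by $z,z',y,y'$, in this order. Then $y+z=z'+y'$ and $|y|,|y'|\le\eta$. Flatness gives $z,z'\in\xi^\perp$, so $c:=\xi\cdot y=\xi\cdot y'$, and $c\ne0$.

Let $\beta(U)$ be the derivative of the upper right entry of $U$ at $\mu=0$ in the direction $\xi$. From $ur=r'w$ we get
\[
e^{\lambda\cdot y}\beta(r)+e^{-\lambda\cdot z}\beta(u)=e^{\lambda\cdot z'}\beta(w)+e^{-\lambda\cdot y'}\beta(r').
\]
The first and last terms are supported in the hyperplanes $\xi\cdot x=\pm c$. So the two middle terms agree on the open slab $|\xi\cdot x|<|c|$.

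They do not vanish there. Indeed, when $\lambda$ and $\mu$ are multiples of $\xi$, the connection \eqref{conn} is a fixed matrix times $\xi\cdot dx$, and exponentiating gives $\beta(u)(\zeta\xi)=\sinh(c\zeta)/\zeta$. Thus the push-forward of $\beta(u)$ under $x\mapsto\xi\cdot x$ equals $\pm\frac12$ on $(-|c|,|c|)$.

Since $\beta(u)$ and $\beta(w)$ are supported within $2\eta$ of the origin, it follows that $|z+z'|\le4\eta$. Also $|z-z'|\le2\eta$, so $|z|\le3\eta$.

Now assume that $z=0$ and, for a contradiction, that $\delta:=\Delta(s,t)>10\eta$. Write $r$ as in \eqref{shape}. For some $k\ge1$, a coefficient of degree $k$ of $r$ has in its support a point $k\delta\theta$, where $\theta\in\xi^\perp$ is a unit vector. By the definition of $\Delta$, we have $\|r\|_{\pm\theta,\delta}=0$. By the choice of $\theta$, some entry of $r$ has $v_{\theta,\delta}=0$ and $\tp\ne0$.

We claim that $v_{\theta,\delta}(b)=0$ or $v_{\theta,\delta}(b^*)=0$. Otherwise both are negative, so $aa^*=1+bb^*$ has $\tp=0$. By \eqref{val}, $\tp(a)=\tp(a^*)=0$, and no entry has the property just stated. This proves the claim. Replacing $\theta$ by $-\theta$ if necessary, we may assume that $v_{\theta,\delta}(b)=0$.

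Let $\theta'$ be either $\theta$ or $\theta+\xi$, so that $|\theta'|\le2$. As $r$ is supported in $\xi^\perp$, we have $\|r\|_{\theta',\delta}=v_{\theta',\delta}(b)=0$. Let $u_0,w_0$ be the values of $u,w$ at $\mu=0$. Then $\|u_0\|_{\theta',\delta}\le2\eta$ and
\[
\|u-u_0\|_{\theta',\delta}\le\max_{k\ge1}\big(2(k+1)\eta-k\delta\big)=4\eta-\delta .
\]
The same bounds hold for $w_0^{-1}$ and $w^{-1}-w_0^{-1}$. Since $r'=urw^{-1}$, we obtain
\[
\|r'-u_0rw_0^{-1}\|_{\theta',\delta}\le6\eta-\delta<-4\eta .
\]
The upper right entry of $u_0rw_0^{-1}$ is $e^{\lambda\cdot(y+y')}b$, whose valuation is $\theta'\cdot(y+y')\ge-4\eta$. Hence the upper right entry $b'$ of $r'$ satisfies
\[
v_{\theta',\delta}(b')=\theta'\cdot(y+y').
\]
But $r'$ is supported in $\xi^\perp$, so the left side is the same for both choices of $\theta'$. This forces $2c=\xi\cdot(y+y')=0$, a contradiction. So $D(s,t)\le\Delta(s,t)\le10\eta$.

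\medskip
\textit{Step 5: $T$ contains no simple closed curve.}

Suppose that $\Sigma$ is one. By Step 2, $f$ is not constant on $\Sigma$. Choose $x_-,x_+\in\Sigma$ and a unit vector $\xi$ with $\xi\cdot f(x_-)<\xi\cdot f(x_+)$. Let $\Sigma_1,\Sigma_2$ be the two arcs of $\Sigma$ between these points, and fix $c$ strictly between the two values.

By \eqref{lower}, $\xi\cdot f$ descends to a continuous function on $T_{\xi,\delta}$. It takes the value $c$ somewhere on the arc joining the images of $x_-$ and $x_+$, and this arc lies in the images of both $\Sigma_1$ and $\Sigma_2$. So the compact set
\[
\{(x_1,x_2)\in\Sigma_1\times\Sigma_2\ :\ d_{\xi,\delta}(x_1,x_2)=0,\ \ \xi\cdot f(x_1)=c\}
\]
is nonempty. These sets shrink as $\delta$ decreases to $0$, so they have a common element $(\pi(s_c),\pi(t_c))$.

The coefficients of $U_{s_c,t_c}$ are then supported in the half-space $\xi\cdot x\le0$. By the symmetry \eqref{shape} they are supported in $\xi^\perp$, so $(s_c,t_c)$ is flat. Also $\pi(s_c)\ne\pi(t_c)$, because $\Sigma_1\cap\Sigma_2=\{x_-,x_+\}$.

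As $c$ varies we obtain uncountably many points of the compact metric space $\Sigma_1\times\Sigma_2$. One of them is a limit of the others, and Step 4 applies to it with arbitrarily small $\eta$. This gives first $X_{s_c}=X_{t_c}$, and then $D(s_c,t_c)=0$, contradicting $\pi(s_c)\ne\pi(t_c)$. Thus $T$ is a tree.
\end{proof}

We turn to the smoothness of the contraction. The plan of stopping the loop at the vertices and then shrinking the edges is that of \cite{tlas}. To control all derivatives we show that the edges can be chosen with lengths decaying faster than any power. The count uses polynomial approximation, in the spirit of \cite{yomdin}.

\begin{theorem}\label{smooth}
A $C^\infty$ tree-like loop $\gamma$ in $M$ is contractible by a $C^\infty$ homotopy with values in $\gamma(I)$.
\end{theorem}

\begin{proof}
Embed $M$ in $\R^m$ and write $\gamma=f\circ\pi$, with $\pi$ onto $T$ and $o=\pi(0)$. We may assume that $\gamma$ is not constant. Call a family of positive numbers $l_j$ \emph{rapid} if $\sum l_j^\epsilon<\infty$ for all $\epsilon>0$. Equivalently, the sum of all but the $n$ largest is $O(n^{-N})$ for every $N$.

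For an interval $J\subset I$ let $l(J)=\int_J|\dot\gamma|$, and let $g_J$ be $\gamma|_{\bar J}$, affinely reparametrized by $I$. Each derivative of $g_J$ is bounded independently of $J$, and $|g_J-g_J(0)|\le l(J)$. The interpolation inequalities between $C^k$ norms give
\begin{equation}\label{interp}
\|g_J-g_J(0)\|_{C^k}\le C_{k,\epsilon}\,l(J)^{1-\epsilon}\qquad(k\ge0,\ 0<\epsilon<1).
\end{equation}

\textit{Step 1: There is a closed set $V\subset T$ containing $o$ such that the components $J_j$ of $I\setminus\pi^{-1}(V)$ have the following properties.
\begin{itemize}
\item[i-] The numbers $l(J_j)$ are rapid and add up to $l(I)$.
\item[ii-] On each $\bar J_j$ the speed $|\dot\gamma|$ is positive and varies by a factor of at most $3$.
\item[iii-] $\pi$ is injective on each $\bar J_j$, and any two of the sets $\pi(J_j)$ are equal or disjoint.
\end{itemize}}

Put $q=|\dot\gamma|^2$. For an integer $n$, consider the components of $\{2^{-n-1}<q<2^{-n+2}\}$ which meet $Q_n=\{2^{-n}\le q\le2^{-n+1}\}$. Given $N$, Taylor's theorem lets us cut $I$ into $O(2^{n/N})$ intervals on each of which $q$ is within $2^{-n-3}$ of a monotone polynomial of degree less than $N$. The points of $Q_n$ in one such interval all lie in the same component. So there are $O(2^{n/N})$ components, each with $l\le2^{1-n/2}$.

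Taken over all $n$, these components cover $\{q>0\}$, satisfy (ii), and have rapid lengths $l$. List them by decreasing $l$, and remove from each the closures of its predecessors and the points $0,1$. The $i$-th splits into at most $i$ pieces. We obtain disjoint open intervals $I_i\subset(0,1)$ satisfying (i) and (ii), which we again list by decreasing $l$.

On $\bar I_i$ the map $\pi$ is locally injective, hence injective. Each set $\pi(\bar I_i)\cap\pi(\bar I_{i'})$ is thus an arc, a point or empty. Let $V$ be the smallest closed set containing $\pi(I\setminus\bigcup I_i)$ and the endpoints of all these intersections. Every $J_j$ lies in some $I_i$, which gives (ii). If $J\subset I_i$ and $J'\subset I_{i'}$ are two of the $J_j$ whose images meet, then both images are the same component of $(\pi(\bar I_i)\cap\pi(\bar I_{i'}))\setminus V$. This gives (iii).

For (i), let $R_0,\dots,R_n$ be the components of $I\setminus\bigcup_{i\le n}I_i$. Then $\epsilon_n:=\sum_a l(R_a)$ is $O(n^{-N})$ for every $N$. The set $V$ is covered by the sets $\pi(R_a)$ and at most $2n^2$ further points. For $i\le n$, the set $\bar I_i\cap\pi^{-1}(\pi(R_a))$, if nonempty, is an interval with $l\le l(R_a)$. This is because its image is an arc whose points are visited in order by $\pi|_{R_a}$.

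Hence $\pi^{-1}(V)$ is covered by $O(n^3)$ closed intervals, possibly degenerate, of total length $l$ at most $(n+1)\epsilon_n$. All but $O(n^3)$ of the $J_j$ lie in their union. This proves (i).

\medskip
Number the $J_j$ so that $l_j=l(J_j)$ is non-increasing, and let $c=(\sum j^{-2})^{-1}$. Choose disjoint open subintervals of $I$ of lengths $cj^{-2}$, arranged in the same order as the $J_j$. To do so, start each at the sum of the lengths of those which are to lie on its left. Let $S_j$ be the closed middle third of the $j$-th. Fix a smooth non-decreasing $\chi:\R\to I$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\medskip
\textit{Step 2: $\gamma$ is smoothly homotopic within $\gamma(I)$ to a loop $\gamma\circ\phi$, where $\phi$ is non-decreasing and maps each $S_j$ onto $\bar J_j$ by an affinely rescaled copy of $\chi|_I$.}

The intervals $S_1,\dots,S_n$ cut $I$ into $2n+1$ consecutive pieces, each of length at least $cn^{-2}/3$. The intervals $J_1,\dots,J_n$ also cut $I$ into $2n+1$ pieces, if we allow single points. Let $\phi_n$ map each piece of the first kind onto the corresponding piece of the second by a rescaled copy of $\chi|_I$, and let $\phi_0=\chi|_I$. These maps are smooth.

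The maps $\phi_{n-1}$ and $\phi_n$ differ only on the piece of stage $n-1$ which contains $S_n$. Both send it onto one interval $R$, with $l(R)\le\sum_{j\ge n}l_j$. In the affine coordinate on $R$, their $k$-th derivatives are $O(n^{2k})$. By \eqref{interp}, the function
\[
K_n(t,s)=\gamma\big((1-\chi(s))\phi_{n-1}(t)+\chi(s)\phi_n(t)\big)-\gamma(\phi_{n-1}(t))
\]
has $C^k$ norm $O(n^{-N})$ for all $k$ and $N$. With $s_n=c\sum_{j\le n}j^{-2}$, the series
\[
\gamma(\phi_0(t))+\sum_{n\ge1}K_n\Big(t,\frac{s-s_{n-1}}{s_n-s_{n-1}}\Big)
\]
therefore converges in $C^\infty(I^2)$. For $s<1$ it telescopes to a point of $\gamma(I)$. So it is a smooth homotopy within $\gamma(I)$ from $\gamma\circ\phi_0$ to $\gamma\circ\phi$, where $\phi=\limsup\phi_n$. Linear interpolation between the identity and $\phi_0$ joins $\gamma$ to $\gamma\circ\phi_0$.

\medskip
\textit{Step 3: $\gamma\circ\phi$ is smoothly contractible within $\gamma(I)$.}

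Call the sets $e=\pi(J_j)$ edges. They are open in $T$, since their preimages are open. So the natural retraction $T\to\bar e$ sends $T\setminus e$ to the two endpoints of $\bar e$. Let $J_{j(e)}$ be the earliest interval in time which is mapped onto $e$, and put $g_e=g_{J_{j(e)}}$ and $l_e=l_{j(e)}$. Use this interval to parametrize $\bar e$ by $I$, and let $\kappa_e:T\to I$ be the retraction in this coordinate. Then $\kappa_e(o)=0$.

Write $\gamma(t)-\gamma(0)$ as the sum of the integrals of $\dot\gamma$ over the sets $J_j\cap[0,t]$, which is possible by (i). The terms belonging to one edge telescope, and we get
\begin{equation}\label{sum}
f(x)=f(o)+\sum_e\big(g_e(\kappa_e(x))-g_e(0)\big)\qquad(x\in T).
\end{equation}

If $\pi(J_j)=e$, then $g_{J_j}=g_e\circ\psi_j$ for a homeomorphism $\psi_j$ of $I$, namely $\kappa_e\circ\pi$ in the affine coordinate on $\bar J_j$. In particular $l_j=l_e$, so only finitely many $j$ belong to $e$. By (ii), $|g_e'|\ge l_e/3$, and $\psi_j$ is smooth. Differentiate $g_{J_j}=g_e\circ\psi_j$ repeatedly, solve for the highest derivative of $\psi_j$, and use \eqref{interp}. Induction on $k$ gives $\|\psi_j\|_{C^k}\le C_{k,\epsilon}l_e^{-\epsilon}$ for every $\epsilon>0$. By (i), $S_j$ has length at least $c_\epsilon l_e^{\epsilon}$.

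Put $x_e=\kappa_e\circ\pi\circ\phi$. On each $S_j$ with $\pi(J_j)=e$ this is a rescaled copy of $\psi_j\circ\chi$, and it is locally constant elsewhere. Let $y_e$ be the rescaled copy of $\chi$ which rises from $0$ to $1$ on $S_{j(e)}$. Both functions are smooth, with $C^k$ norms at most $C_{k,\epsilon}l_e^{-\epsilon}$. Define
\[
H(t,s)=f(o)+\sum_e\big(g_e(x_e(t)\,y_e(s))-g_e(0)\big).
\]
By \eqref{interp}, the term indexed by $e$ has $C^k$ norm at most $C_kl_e^{1/2}$, so $H$ is smooth. It equals $f(o)$ when $s=0$, $t=0$ or $t=1$. By \eqref{sum}, $H(t,1)=\gamma(\phi(t))$.

It remains to see that $H(t,s)\in\gamma(I)$. The edges with $x_e(t)>0$ are those meeting the arc from $o$ to $\pi(\phi(t))$, and $x_e(t)=1$ for all of them except possibly the last. They are first traversed in the order in which they lie on this arc. So along the arc the products $x_e(t)y_e(s)$ equal $1$ on an initial set of edges, then take an intermediate value on at most one edge, and then vanish. Hence some point $x$ of the arc has $\kappa_e(x)=x_e(t)y_e(s)$ for all $e$, and $H(t,s)=f(x)$ by \eqref{sum}.

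We concatenate the homotopies after making each stationary near $s=0$ and $s=1$.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $P\to M$ be a principal $G$-bundle with $\g$ non-solvable, and let $\gamma$ be a continuous loop in $M$ of finite $p$-variation, $p<2$. The following are equivalent:
\begin{itemize}
\item[a-] Every smooth connection on $P$ has trivial holonomy around $\gamma$.
\item[b-] $\gamma$ is tree-like.
\item[c-] $\gamma$ is contractible within $\gamma(I)$.
\item[d-] $\gamma$ is contractible by a continuous homotopy whose image has zero area.
\end{itemize}
If $\gamma$ is $C^\infty$, they are also equivalent to:
\begin{itemize}
\item[e-] $\gamma$ is contractible by a $C^\infty$ homotopy of rank at most one.
\end{itemize}
If instead $\g$ is solvable and $\dim M\ge2$, some smooth loop satisfies (a) and none of the other conditions.
\end{theorem}

\begin{proof}
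Embed $M$ in $\R^m$. The set $K=\gamma(I)$ has Hausdorff dimension at most $p$, hence zero area. A compact metric space of zero area has covering dimension at most one \cite[Chapter VII]{hw}. So the inclusion $K\to M$ factors up to homotopy through a finite graph, the nerve of a fine cover. It follows that a smooth fibre bundle over $M$ with connected fibre has a continuous section over $K$, and hence a smooth section near $K$.

$(b)\Rightarrow(c)\Rightarrow(d)$ holds because trees are contractible and $K$ has zero area. For $(d)\Rightarrow(b)$, the image of the homotopy has dimension at most one, and a null-homotopic loop in a one-dimensional metric space factors through a tree \cite{cc}. For smooth $\gamma$, Theorem \ref{smooth} gives $(b)\Rightarrow(e)$, since a smooth map with values in $K$ has rank at most one. The area formula gives $(e)\Rightarrow(d)$.

$(a)\Rightarrow(b)$. Let $\bar\g$ be as in the proof of Theorem \ref{const}, and let $E=P\times_G\bar\g$. Fix a connection $\nabla^0$ on $E$ induced from $P$. Since derivations of $\bar\g$ are inner, any connection on $E$ compatible with the bracket has the form $\nabla^0+\ad(B_1+iB_2)$, where $B_1,B_2$ are one-forms with values in the real part of $E$. For real $z$ the connection $\nabla^0+\ad(B_1+zB_2)$ is induced from $P$, and its holonomy is an entire function of $z$. So every compatible connection on $E$ has trivial holonomy around $\gamma$.

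By Kostant's theorem \cite{kostant}, the principal embeddings $\mathfrak{sl}_2(\C)\to\bar\g$ form a single orbit of the adjoint group. They therefore form a connected manifold, on which all automorphisms of $\bar\g$ act. The associated bundle has a section near $K$. This section embeds the trivial $\mathfrak{sl}_2(\C)$-bundle in $E$ and reduces the structure group of $E$ to the stabilizer of one embedding. So near $K$ there is a compatible connection $\nabla^1$ for which the constant sections of this subbundle are parallel.

Extend $\nabla^1+\ad A_{\lambda,\mu}$ from a smaller neighbourhood of $K$ to all of $M$. Its holonomy on the subbundle is $\Ad U^{-1}$, where $U$ is the holonomy of \eqref{conn}. Thus $U=\pm1$, and $U=1$ by continuity. Theorem \ref{const} gives (b).

$(b)\Rightarrow(a)$. We first consider a tree-like rough path in $\R^m$, of any order, and a connection $A$ on the trivial bundle. By \cite[Theorem 1.1]{bgly}, a weakly geometric rough path is tree-like if and only if its signature is trivial. Iterated integrals of polynomial one-forms are linear combinations of signature terms of positive degree, so they vanish. By approximation, so do those of smooth one-forms. Hence the holonomy is trivial in every finite-dimensional representation of $\g$. By Ado's theorem, the holonomy of $\tau A$ in the simply connected group with Lie algebra $\g$ lies in a fixed discrete subgroup for all $\tau\in\R$. By continuity in $\tau$ it is trivial.

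For general $P$, let $G^0$ be the identity component of $G$. The map from the tree lifts to the covering $P/G^0$ of $M$. Replacing $M$ by this covering, we may assume that $G$ is connected. Then $P$ is trivial near $K$, the connection form extends to $\R^m$, and the previous paragraph applies.

Finally, suppose that $G^0$ is solvable of derived length $n$. In a ball over which $P$ is trivial, take two smooth simple loops which meet only at their base point and are stationary near their ends. Substitute them in a nontrivial element of the $n$-th derived subgroup of the free group on two letters. The resulting loop satisfies (a) and is not contractible in its image. The equivalence of (b)--(e) did not involve $G$.
\end{proof}

\begin{corollary}
Let $\g$ be non-solvable, and let $\gamma_1,\gamma_2$ be curves of finite $p$-variation, $p<2$, with the same initial and final points. The following are equivalent:
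\begin{itemize}
\item[a-] $\gamma_1$ and $\gamma_2$ are holonomically equivalent.
\item[b-] $\gamma_1\cdot\overline\gamma_2$ is tree-like.
\item[c-] $\gamma_1$ and $\gamma_2$ are homotopic within $\gamma_1(I)\cup\gamma_2(I)$.
\end{itemize}
For $C^\infty$ curves which are constant near their ends, these hold exactly when the curves are joined by a $C^\infty$ homotopy of rank at most one.
\end{corollary}

This is Theorem \ref{main} for $\gamma_1\cdot\overline\gamma_2$. For the last assertion, precompose the contraction in each variable with a smooth function which is constant near $0$ and $1$, and use the group laws for such homotopies \cite{cp}.

When $p\ge2$ a rough path carries more information than its trace. It is called tree-like if it is so as a path in the free nilpotent group. Such paths have trivial holonomy, as we saw above. The last theorem concerns the converse.

\begin{theorem}\label{rough}
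Let $\g$ be non-solvable. Let $\X$ be a weakly geometric $p$-rough path in $\R^d$ along which every smooth connection on $\R^d\times G$ has trivial holonomy.
\begin{itemize}
\item[a-] For every $p$ and all smooth one-forms $\omega_1,\dots,\omega_m$, the path $t\mapsto\big(\int_0^t\omega_i(d\X)\big)_{i\le m}$ is a tree-like loop. In particular, so is the trace of $\X$.
\item[b-] If $p<4$, then $\X$ is tree-like.
\item[c-] For every $G$ and $d\ge2$, there is a $p$ for which $\X$ need not be tree-like. For $G=SU(2)$ and $d\ge3$ one can take $p=8$.
\end{itemize}
\end{theorem}

\begin{proof}
The path in (a) is the trace of the rough integral $\mathbf Y=\int\omega(d\X)$. The holonomy of $\sum A_i\,dy^i$ along $\mathbf Y$ is that of $\sum A_i\omega_i$ along $\X$. So (a) follows from Theorem \ref{const}.

For (b), assume $X_0=0$. The iterated integrals of degree at most three over $[0,t]$ are
\[
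S^i=\int_0^t dx^i,\qquad S^{ij}=\int_0^t x^i\,dx^j,\qquad S^{ijk}=S^{ij}S^k-\int_0^t x^ix^k\,dx^j .
\]
Thus $\X_t$ is a continuous function of the integrals of finitely many one-forms, and (a) applies.

For (c), fix a connection and let $V_1,\dots,V_d$ be the horizontal lifts of the coordinate vector fields. For a Lie polynomial $\ell$ in the basis vectors $e_1,\dots,e_d$, let $V_\ell$ be the corresponding combination of brackets of the $V_i$. If $\ell$ has no linear term, then $V_\ell$ is vertical, and on the fibre over $0$ it is given by an element $\bar\ell\in\g$. The map $\ell\mapsto\bar\ell$ preserves brackets.

Let $N\ge3$. Let $Z_t$ be a piecewise linear path of Lie polynomials whose terms have degrees between $N/2$ and $N$, and which commute modulo terms of degree greater than $N$. Then $\exp Z_t$ is a weakly geometric $N$-rough path with constant trace. By the Euler estimate for rough differential equations \cite[Chapter 10]{fv}, the increment of its horizontal lift over $[s,t]$ is $V_{Z_t-Z_s}+O(|t-s|^{1+1/N})$ in local coordinates. So the lift solves the ordinary equation $\dot y=V_{\dot Z}(y)$.

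Let $n=\dim\g$. The polynomials $x_j=(\ad e_1)^{j+1}e_2$, $j\ge0$, freely generate a free Lie algebra \cite{reut}. Hence
\[
\ell=\sum_{\sigma\in S_{n+1}}\operatorname{sgn}(\sigma)\,\ad x_{\sigma(1)}\cdots\ad x_{\sigma(n+1)}\,x_0
\]
is nonzero and homogeneous, of degree $N$ say. But $\bar\ell=0$ for every connection, since the expression is alternating in $n+1$ elements of $\g$. So $\exp(t\ell)$ has trivial holonomy. It is not closed in the nilpotent group, and so is not tree-like.

For $SU(2)$ put $x=[e_1,e_2]$, $u=[x,[e_1,e_3]]$ and $w=[x,[x,u]]$. Then $u$ and $w$ are nonzero, of degrees $4$ and $8$. Identify $\mathfrak{su}(2)$ with $\R^3$ under the cross product. Since $\bar u\perp\bar x$, we have $\bar w=-|\bar x|^2\bar u$, so $\bar u$ and $\bar w$ commute. Let $Z$ run once around the parallelogram with vertices $0,u,u+w,w$, and take $N=8$. The holonomy is $e^{\bar u}e^{\bar w}e^{-\bar u}e^{-\bar w}=1$ for every connection. Yet $\exp Z_t$ is a simple closed curve, so it is not tree-like.
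\end{proof}

\section*{Appendix}

We prove the lemma used in Theorem \ref{const}, keeping the notation of Step 2 there.

\begin{lemma}
Each Taylor coefficient in $\mu$ of an entry of $U_{s,t}$ is the Laplace transform of a compactly supported distribution. There is a constant $C$, depending only on $\X$, such that
\[
\rho_k(U_{s,t})\le\min\big\{(k+1)\diam X([s,t]),\ C(k+1)^{1-1/p}\big\}.
\]
\end{lemma}

\begin{proof}
By inversion we may assume $s\le t$. Suppose first that $X$ is Lipschitz. Let $\sigma_3=\operatorname{diag}(1,-1)$, and let $\sigma_1$ be the matrix interchanging the basis vectors. Since these anticommute, Duhamel's formula gives the part of $U_{s,t}$ of degree $k$ in $\mu$ as
\[
\int_{s<t_1<\dots<t_k<t}e^{(\lambda\cdot Z)\sigma_3}\,\sigma_1^k\prod_{j=1}^k\mu\cdot dX_{t_j},
\qquad Z=\sum_{j=0}^k(-1)^j(X_{t_{j+1}}-X_{t_j}),
\]
where $t_0=s$ and $t_{k+1}=t$. Each coefficient is thus the Laplace transform of a measure carried by the values of $\pm Z$. The stated bounds hold for $|Z|$ by the triangle inequality and H\"older's inequality, with $C$ the $p$-variation norm of $X$.

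In general, apply this to the approximations $X^n$. Their holonomies converge locally uniformly in $(\lambda,\mu)$, by the uniform factorial decay of their signatures. So the Taylor coefficients converge too.

For $\lambda=i\theta$ with $\theta\in\R^m$, a coefficient of degree $k$ is a factor of modulus one times a finite sum of $k$-fold iterated integrals of the forms $e^{\pm2i\theta\cdot x}dx^j$. An iterated integral of forms $\omega_1,\dots,\omega_k$ along $X^n$ is at most $C_k\prod\|\omega_j\|_{C^N}$, where $N=\lfloor p\rfloor+1$ and $C_k$ is independent of $n$. For forms of norm one this is the standard estimate for rough integrals and their signatures \cite[Chapters 9, 10]{fv}, and the general case follows by multilinearity.

The Fourier transforms of our measures therefore converge pointwise and are $O((1+|\theta|)^{kN})$ uniformly in $n$. So the measures converge as tempered distributions, and the bounds on their supports pass to the limit. The Laplace transform of the limit agrees with the corresponding coefficient of $U_{s,t}$ for imaginary $\lambda$, and hence for all $\lambda$.
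\end{proof}

\begin{thebibliography}{99}
\bibitem{abp} J. Alonso, J. M. Burgos, M. Paternain, \emph{Loops, holonomy and signature}, arXiv:2411.12881.
\bibitem{al} A. Ashtekar, J. Lewandowski, \emph{Representation theory of analytic holonomy $C^*$ algebras}, arXiv:gr-qc/9311010.
\bibitem{bg} H. Boedihardjo, X. Geng, \emph{$SL_2(\R)$-developments and signature asymptotics for planar paths with bounded variation}, Rev. Mat. Iberoam. 39 (2023).
\bibitem{bgly} H. Boedihardjo, X. Geng, T. Lyons, D. Yang, \emph{The signature of a rough path: uniqueness}, Adv. Math. 293 (2016), 720--737.
\bibitem{cp} A. Caetano, R. F. Picken, \emph{An axiomatic definition of holonomy}, Internat. J. Math. 5 (1994), 835--848.
\bibitem{cc} J. W. Cannon, G. R. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. 153 (2006), 2648--2672.
\bibitem{chen} K.-T. Chen, \emph{Integration of paths: a faithful representation of paths by noncommutative formal power series}, Trans. Amer. Math. Soc. 89 (1958), 395--407.
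\bibitem{cl} I. Chevyrev, T. Lyons, \emph{Characteristic functions of measures on geometric rough paths}, Ann. Probab. 44 (2016), 4049--4082.
\bibitem{evans} S. N. Evans, \emph{Probability and Real Trees}, Lecture Notes in Math. 1920, Springer, 2008.
\bibitem{fv} P. Friz, N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
\bibitem{hl} B. Hambly, T. Lyons, \emph{Uniqueness for the signature of a path of bounded variation and the reduced path group}, Ann. of Math. 171 (2010), 109--167.
\bibitem{hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{hw} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.
\bibitem{kostant} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.
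\bibitem{levy} T. L\'evy, \emph{The master field on the plane}, Ast\'erisque 388 (2017).
\bibitem{lx} T. Lyons, W. Xu, \emph{Hyperbolic development and inversion of signature}, J. Funct. Anal. 272 (2017), 2933--2955.
\bibitem{medwed} F. Medwed, \emph{Recovering the length of a path from its signature}, arXiv:2611.08030.
\bibitem{meneses} C. Meneses, \emph{Thin homotopy and the holonomy approach to gauge theories}, arXiv:1904.10822.
\bibitem{ms} J. W. Morgan, P. B. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. 120 (1984), 401--476.
\bibitem{reut} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.
\bibitem{stt} W. Schachermayer, J. Teichmann, V. Tissot-Daguette, \emph{An elementary proof of the Hambly--Lyons uniqueness theorem}, arXiv:2609.12283.
\bibitem{spa} P. Spallanzani, \emph{Groups of loops and hoops}, arXiv:math/9908098.
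\bibitem{tlas} T. Tlas, \emph{On the holonomic equivalence of two curves}, Internat. J. Math. 27 (2016); arXiv:1311.6611.
\bibitem{yomdin} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.
\end{thebibliography}

\end{document}
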